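\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\supp}{\mathrm{supp}}
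\allowdisplaybreaks[1]

\begin{document}
\title{Every Rectangle Dominates a Pair of Conditional Type Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the distribution of the joint type of a pair drawn uniformly
from a rectangle $\cA\times\cB$, where $\cA$ and $\cB$ are arbitrary
sets of sequences over arbitrary finite alphabets. We prove that there
is always a pair of conditional type classes which is at least as large
as $(\cA,\cB)$, and whose type distribution is no larger at every joint
type simultaneously, both up to subexponential factors. In particular,
every joint type that the rectangle misses is missed by this one pair.
As a consequence, we obtain single-letter formulas for the
independent-set rate region of a type graph, for the exponent of its
minimal edge density, and for the minimal noise stability of a source
uniform on a joint type class. These three problems were left open by
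Yu, Anantharam, and Chen. We also characterize all exponential upper
bounds that the type distribution of a rectangle of given rates can
satisfy. The proofs combine a blockwise pruning argument, a coupling
that reads two sequences in opposite directions, and lattice rounding.
\end{abstract}

\section{Introduction}

Let $\cX$ and $\cY$ be finite alphabets with at least two letters each.
A \emph{rectangle} is a product $\cA\times\cB$ of nonempty sets
$\cA\subseteq\cX^n$ and $\cB\subseteq\cY^n$. For a joint $n$-type $T$
with type class $\cT_T$, put
\begin{equation}
\rho_{\cA,\cB}(T):=\frac{|(\cA\times\cB)\cap\cT_T|}{|\cA||\cB|}.
\label{eq:rho}
\end{equation}
Following Yu, Anantharam, and Chen \cite{YAC}, we call $\rho_{\cA,\cB}$
the \emph{type distribution} of the rectangle. The \emph{type graph}
$G_T$ is the bipartite graph with sides $\cT_{T_X}$ and $\cT_{T_Y}$ and
edge set $\cT_T$. When $\cA$ and $\cB$ lie in the two sides,
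\eqref{eq:rho} is the edge density of the subgraph that they induce.

How large this density can be was determined in \cite{YAC}. The opposite
question concerns the \emph{minimal density}
\[
\underline{\Gamma}_n(M_1,M_2):=
\min_{\substack{\cA\subseteq\cT_{T_X},\ \cB\subseteq\cT_{T_Y}:\\
|\cA|=M_1,\ |\cB|=M_2}}\rho_{\cA,\cB}(T)
\]
and the \emph{independent-set rate region} $\underline{\cR}_n(T)$, which
consists of the pairs $(\frac1n\log M_1,\frac1n\log M_2)$ with
$\underline{\Gamma}_n(M_1,M_2)=0$. Averaging over subsets shows that
$\underline{\Gamma}_n$ is nondecreasing in each argument. Regarding $T$
also as a $kn$-type, let $\underline{\cR}(T)$ be the set of limit points
of sequences in $\underline{\cR}_{kn}(T)$ as $k\to\infty$. An inner
bound and the trivial outer bound were given in \cite[Section V]{YAC},
where the asymptotics of the region and of the minimal density were
posed as open problems.

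We answer both questions by proving a result about the whole function
$\rho_{\cA,\cB}$, rather than about its value at one type.

\subsection{Motivations}

\begin{enumerate}
\item Achievability proofs in the method of types use conditional type
classes, while converse proofs must handle arbitrary sets. One would
like to know when the former are as good as the latter. We show that for
two sets they are as good, on the exponential scale, under any
collection of upper bounds on the type distribution.
\item Entropy inequalities control averages of the joint type, and an
average does not detect that one type is absent. Absence can have
arithmetic causes. For example, the number of common ones is always even
between a binary linear code and its dual. It is therefore not clear in
advance that $\underline{\cR}(T)$ has an information-theoretic
description.
\item Several problems constrain many joint types at once. An example is
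\emph{type overflow} \cite{YuTan,YAC}: most pairs in a rectangle must
have a prescribed type, and the remaining pairs must be rare or absent.
Extremal results for one type at a time do not suffice here, because the
extremal sets change with the type.
\end{enumerate}

\subsection{Related Works}

Han and Kobayashi \cite{HK} found the rates of rectangles in which
almost all pairs are jointly typical; see also \cite{Nazari}. The rates
of rectangles in which all pairs have exactly the same joint type were
found in \cite{YAC}.

Independent sets in type graphs are the subject of forbidden
intersection theorems. Frankl and R\"odl \cite{FR} showed that families
avoiding an intersection pattern whose entries are all of linear size
are exponentially sparse, without determining the best exponent. Keevash
and Long extended this theory to codes and permutations \cite{KL1} and
to vector-valued intersections \cite{KL2}. For a single family, the
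polynomial method gives the right exponent for certain parameters; see
Frankl and Wilson \cite{FW} and, for larger alphabets, Akhiiarov,
Koshelev, Kupavskii, and Raigorodskii \cite{AKKR}.

For memoryless sources, the least probability of a rectangle with given
marginal probabilities is governed by reverse hypercontractivity and
reverse Brascamp--Lieb inequalities \cite{MORSS,OPS,YAC,YuBL}. These
bound one exponentially weighted sum of the numbers \eqref{eq:rho}, so
they do not bound an individual term from below. Yu \cite{YuCI} recently
proved that the multi-letter expression of Yu and Tan \cite{YuTan} for
the exact common information is additive. That theorem single-letterizes
a type overflow problem at the level of entropies and expected costs.

Our proof borrows three ideas. Reading two sequences in opposite
directions is familiar from Csisz\'ar's sum identity \cite{CK}, and it
underlies the time-reversal coupling of Courtade, Fathi, and Mikulincer
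\cite{CFM}. We use it in Lemma~\ref{lem:glue}, which is an entropic
statement of the same kind as the additivity in \cite{YuCI} and for
which we claim no priority. Removing coordinates from both sets while
tracking their sizes is the strategy of \cite{FR}. Mixed differences of
four words appear in \cite{ACZ}. The main new step is a short summary of
each block, which retains its counts, its convex geometry, and its
congruences well enough to realize all types exactly.

\subsection{Main Contributions}

Our main result is Theorem~\ref{thm:dom}: the type distribution of any
rectangle dominates that of a pair of conditional type classes of
essentially the same or larger sizes. No assumption is made on the sets,
the alphabets, or the types. We know of no earlier comparison of this
kind.

Theorem~\ref{thm:min} deduces formulas for $\underline{\cR}(T)$ and for
the exponent of $\underline{\Gamma}_n$. It shows that the inner bound of
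\cite{YAC} is asymptotically tight. This needs a second argument, which
shows that congruence obstructions never give better rates than convex
ones. Theorem~\ref{thm:env} characterizes all achievable exponential
upper bounds on a type distribution. Section~\ref{sec:nis} gives the
consequences for noninteractive simulation.

\subsection{Notation}

Logarithms are to the base $2$, $h$ is the binary entropy function, and
$d:=|\cX||\cY|$. We write $\cP(\cX)$ for the set of distributions on
$\cX$ and $\cC(p,q)$ for the set of couplings of $p$ and $q$.

A \emph{profile} $P$ is a pair of distributions $(P_{WX},P_{WY})$ with
the same marginal on a finite set $\cW$ of \emph{labels}. For
$P_W(w)>0$ we write $p_w:=P_{X|W=w}$ and $q_w:=P_{Y|W=w}$. A
\emph{coupling} of $P$ is a distribution $V_{WXY}$ with $V_{WX}=P_{WX}$
and $V_{WY}=P_{WY}$. Define
\begin{align}
\II_P(T)&:=\min_{\text{couplings }V\text{ of }P:\ V_{XY}=T}
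I_V(X;Y|W),\label{eq:IP}\\
\cK_P&:=\{T:\II_P(T)<\infty\},\nonumber
\end{align}
where $\min\emptyset=\infty$. The set $\cK_P$ is compact and convex, and
$\II_P$ is convex and at most $\log d$ on it. For fixed $\cW$,
compactness shows that $\II_P(T)$ is lower semicontinuous in $(P,T)$.
The mixture $(1-t)P+tP'$ is formed on the disjoint union of the label
sets. Its marginals, its conditional entropies, and its set $\cK$ are
the corresponding averages.

A \emph{type rectangle} is a product of conditional type classes
\[
\cA^*=\cT_{P_{X|W}}(\bw),\qquad \cB^*=\cT_{P_{Y|W}}(\bw),
\]
with a common sequence $\bw\in\cW^n$. In other words, the coordinates
are divided into cells, and the types of $\bx$ and $\by$ are prescribed
in every cell. Its profile is $(P_{WX},P_{WY})$, with $P_W$ the type of
$\bw$. If there are at most $r$ labels, the standard estimates
\cite[Chapter 2]{CK} give
\begin{equation}
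(n+1)^{-rd}2^{nH(X|W)}\le|\cA^*|\le2^{nH(X|W)},\label{eq:size}
\end{equation}
and likewise for $\cB^*$. They also give
\begin{equation}
(n+1)^{-rd}\le\frac{\rho_{\cA^*,\cB^*}(T)}{\max_V2^{-nI_V(X;Y|W)}}
\le(n+1)^{2rd},\label{eq:count}
\end{equation}
where $V$ ranges over the couplings of $P$ that are $n$-types and have
$V_{XY}=T$. If there is no such $V$, then $\rho_{\cA^*,\cB^*}(T)=0$.

The \emph{count matrix} of a pair of sequences is
$N(\bx,\by):=\sum_ie_{x_i}\otimes e_{y_i}\in\mathbb{Z}^{\cX\times\cY}$,
where $e_a$ is a unit vector. We identify an $n$-type with its count
matrix when writing $\rho_{\cA,\cB}(N)$. Let $\LL$ be the group of
integer matrices with zero row and column sums. It is generated by the
matrices
\begin{equation}
(e_a-e_{a'})\otimes(e_b-e_{b'}).\label{eq:move}
\end{equation}
Such a matrix is a \emph{move} of $P$ if $a,a'\in\supp(p_w)$ and
$b,b'\in\supp(q_w)$ for one and the same $w$ with $P_W(w)>0$.

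\section{Type Graphs}

\subsection{Domination}

The following theorem is proved in Appendix~\ref{app:dom}.

\begin{thm}[Domination Theorem]\label{thm:dom}
For every $\epsilon>0$ there are $r$ and $n_0$, depending only on
$\epsilon$, $|\cX|$, and $|\cY|$, with the following property. For every
$n\ge n_0$ and all nonempty $\cA\subseteq\cX^n$ and $\cB\subseteq\cY^n$,
there is a type rectangle $\cA^*\times\cB^*$ with at most $r$ labels
such that
\[
|\cA^*|\ge2^{-\epsilon n}|\cA|,\qquad|\cB^*|\ge2^{-\epsilon n}|\cB|,
\]
and, for every joint $n$-type $T$,
\begin{equation}
\rho_{\cA,\cB}(T)\ge2^{-\epsilon n}\rho_{\cA^*,\cB^*}(T).
\label{eq:dom}
\end{equation}
\end{thm}

\begin{rem}
The type rectangle does not depend on $T$, and the same $T$ appears on
both sides of \eqref{eq:dom}. Thus, for any set of forbidden joint
types, type rectangles achieve the best possible rates. The forbidden
set may depend on $n$, be defined by congruences, or contain types with
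zero entries. If $\cA$ and $\cB$ lie in type classes, then \eqref{eq:dom}
forces $\cA^*$ and $\cB^*$ to lie in the same type classes.
\end{rem}

\begin{rem}
In general $\cA^*\times\cB^*$ cannot be found inside $\cA\times\cB$. For
instance, a code of minimum distance at least $3$ contains no
conditional type class with more than one element.
\end{rem}

\subsection{Minimal Density and Independent-Set Rate Region}

Fix a joint distribution $T$. Call a profile \emph{$(R_1,R_2)$-feasible}
if $P_X=T_X$, $P_Y=T_Y$, $H(X|W)\ge R_1$, and $H(Y|W)\ge R_2$. Define
\begin{equation}
\underline{E}^*(R_1,R_2):=\sup_{(R_1,R_2)\text{-feasible }P}\II_P(T).
\label{eq:Estar}
\end{equation}
Let $\underline{\cR}^{\circ}(T)$ be the set of nonnegative pairs
$(R_1,R_2)$ for which some $(R_1,R_2)$-feasible profile has
$T\notin\cK_P$. Let $\underline{\cR}^*(T)$ be its closure. This is the
limiting form of the inner bound in \cite{YAC}. The next theorem is
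proved in Appendix~\ref{app:min}.

\begin{thm}\label{thm:min}
Let $T$ have full support, and let $T^{(n)}\to T$ be joint $n$-types.
Let $\frac1n\log M_{i,n}\to R_i$ for $i=1,2$, where $R_1<H_T(X)$ and
$R_2<H_T(Y)$. For the graphs $G_{T^{(n)}}$ the following hold.
\begin{enumerate}
\item If $(R_1,R_2)\in\underline{\cR}^{\circ}(T)$, then
$\underline{\Gamma}_n(M_{1,n},M_{2,n})=0$ for all large $n$.
\item If $(R_1,R_2)\notin\underline{\cR}^*(T)$, then
\[
\lim_{n\to\infty}-\frac1n\log\underline{\Gamma}_n(M_{1,n},M_{2,n})
=\underline{E}^*(R_1,R_2)<\infty.
\]
\end{enumerate}
In particular, every joint type $T$ with full support satisfies
\[
\underline{\cR}(T)=\underline{\cR}^*(T).
\]
In the definitions of $\underline{E}^*$ and $\underline{\cR}^*$ it
suffices to take $|\cW|\le|\cX|+|\cY|+1$.
\end{thm}

\begin{rem}
The case of a type with a zero entry is elementary. Suppose that
$T(a,b)=0$ while $T_X(a),T_Y(b)>0$. The vertices with $x_1=a$ and those
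with $y_1=b$ span no edge, and they form constant fractions of the two
sides. Hence $\underline{\cR}(T)=[0,H_T(X)]\times[0,H_T(Y)]$.
\end{rem}

\begin{rem}
If $T\notin\cK_P$, then a hyperplane separates $T$ from $\cK_P$. So, for
$T$ with full support, avoiding the single type $T$ costs as much rate
as avoiding a whole half-space of types through $T$, for the best choice
of half-space.
\end{rem}

Theorem~\ref{thm:min} does not follow from Theorem~\ref{thm:dom} by
rounding alone. The count matrices of a type rectangle lie in one coset
of the group generated by its moves. If this group is smaller than
$\LL$, the rectangle may miss types that belong to $\cK_P$. The
following lemma, proved in Appendix~\ref{app:arith}, shows that such
profiles give no additional rates.

\begin{lem}\label{lem:arith}
Suppose that the moves of a profile $P$ do not generate $\LL$. Then
there is a profile $P'$ with the same $X$- and $Y$-marginals, and with
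$H(X|W)$ and $H(Y|W)$ at least as large, such that
$T'(\cX_0\times\cY_0)$ is constant over $T'\in\cK_{P'}$ for some
nonempty proper subsets $\cX_0\subset\cX$ and $\cY_0\subset\cY$.
\end{lem}

\subsection{Simultaneous Constraints and Type Overflow}

Let $\mu$ be a Borel probability measure on $\cP(\cX)\times\cP(\cY)$.
Define
\begin{equation}
\II_\mu(T):=\min\{\EE\,I(\Pi):(\Pi_X,\Pi_Y)\sim\mu,\ \EE\,\Pi=T\}.
\label{eq:Imu}
\end{equation}
Here $\Pi$ is a random element of $\cP(\cX\times\cY)$, and $I(\Pi)$ is
its mutual information. Mutual information is convex on each
$\cC(p,q)$, so $\II_\mu=\II_P$ when $\mu$ is the law of $(p_W,q_W)$
under a profile $P$. The next theorem is proved in
Appendix~\ref{app:env}.

\begin{thm}\label{thm:env}
Let $R_1,R_2\ge0$, and let $\varphi:\cP(\cX\times\cY)\to[0,\infty]$ be
any function. The following are equivalent.
\begin{enumerate}
\item There are rectangles $\cA_n\times\cB_n$ with
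$\liminf\frac1n\log|\cA_n|\ge R_1$ and
$\liminf\frac1n\log|\cB_n|\ge R_2$ such that
\[
\liminf_{n\to\infty}-\frac1n\log\rho_{\cA_n,\cB_n}(T^{(n)})\ge\varphi(T)
\]
whenever $n$-types $T^{(n)}$ converge to $T$.
\item There is $\mu$ with $\int H(p)\,d\mu\ge R_1$,
$\int H(q)\,d\mu\ge R_2$, and $\II_\mu\ge\varphi$ everywhere.
\end{enumerate}
\end{thm}

Take $\varphi=E$ outside a neighborhood of a given distribution and
$\varphi=0$ inside it. Then Theorem~\ref{thm:env} gives the exact
trade-off between the two rates and the exponent $E$ of the fraction of
overflowing pairs. The results of \cite{HK} and \cite{YAC} concern the
two ends of this problem, where overflow is only required to be unlikely
and where it is forbidden.

\medskip\noindent\textbf{Example:} Let $\cX=\cY=\{0,1\}$ and
$0\le\delta\le\frac12$. Require asymptotically uniform marginal types,
and require every pair in the rectangle to have normalized Hamming
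distance within $\delta+o(1)$ of $\frac12$. The achievable rates are
exactly
\[
R_1\le1,\qquad R_2\le1,\qquad R_1+R_2\le1+h(\delta).
\]
To see this, identify $p$ and $q$ with the probabilities of the letter
$1$, and put $z:=\min\{p,1-p,q,1-q\}$. Over $\cC(p,q)$ the probability
of $X\ne Y$ ranges over an interval of length $2z$. So the constraint
forces $\int z\,d\mu\le\delta$. Since $h(p)+h(q)\le1+h(z)$, Jensen's
inequality gives the bound. It is attained by mixing the choice
$p=\frac12$, with $q$ uniform on $\{\delta,1-\delta\}$, and its mirror
image. At $\delta=0$ we recover the triangular biclique region of
\cite{YAC}, now with an $o(1)$ tolerance in the joint type.

\section{Noninteractive Simulation}\label{sec:nis}

\subsection{Sources $\mathrm{Unif}(\cT_T)$}

Let $(\mathbf{X},\mathbf{Y})$ be uniform on $\cT_T$. As in
\cite[Section III-A]{YAC}, let $2^{-n\overline{\Upsilon}_n(E_1,E_2)}$ be
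the least probability of a rectangle whose sides have probabilities
$2^{-nE_1}$ and $2^{-nE_2}$. The asymptotics of $\overline{\Upsilon}_n$
were left open there.

\begin{cor}
Let $T$ be a joint type with full support. Let admissible exponents
$(E_{1,n},E_{2,n})$ converge to $(s,t)$ with $s,t>0$, and put
$(R_1,R_2):=(H_T(X)-s,H_T(Y)-t)$. If
$(R_1,R_2)\notin\underline{\cR}^*(T)$, then
\[
\overline{\Upsilon}_n(E_{1,n},E_{2,n})\to
s+t-I_T(X;Y)+\underline{E}^*(R_1,R_2).
\]
If $(R_1,R_2)\in\underline{\cR}^{\circ}(T)$, then
$\overline{\Upsilon}_n(E_{1,n},E_{2,n})=\infty$ for all large $n$.
\end{cor}

\begin{IEEEproof}
The probability of $\cA\times\cB$ is
$\rho_{\cA,\cB}(T)|\cA||\cB|/|\cT_T|$. Apply Theorem~\ref{thm:min}.
\end{IEEEproof}

\subsection{Exchangeable Sources}

Type rectangles are asymptotically optimal for every source that is
invariant under permutations of the coordinates. No product structure is
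needed.

\begin{cor}
For every $\epsilon>0$ there are $r$ and $n_0$ such that the following
holds for $n\ge n_0$. Let $Q$ be an exchangeable distribution on
$(\cX\times\cY)^n$ with marginals $Q_1$ on $\cX^n$ and $Q_2$ on $\cY^n$,
and let $Q_1(\cA),Q_2(\cB)>0$. Then some type rectangle with at most $r$
labels satisfies $Q_1(\cA^*)\ge2^{-\epsilon n}Q_1(\cA)$,
$Q_2(\cB^*)\ge2^{-\epsilon n}Q_2(\cB)$, and
\[
\frac{Q(\cA\times\cB)}{Q_1(\cA)Q_2(\cB)}\ge2^{-\epsilon n}
\frac{Q(\cA^*\times\cB^*)}{Q_1(\cA^*)Q_2(\cB^*)}.
\]
\end{cor}

\begin{IEEEproof}
Replace each of $\cA$ and $\cB$ by its most probable intersection with a
type class. This costs polynomial factors. For rectangles inside these
two type classes, the marginal probabilities are proportional to the
sizes. The displayed ratio equals $\sum_Tc_T\rho_{\cA,\cB}(T)$, where
$c_T\ge0$ is the common value of $Q(\bx,\by)/(Q_1(\bx)Q_2(\by))$ on
$\cT_T$. Apply Theorem~\ref{thm:dom} with $\epsilon/2$.
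\end{IEEEproof}

\section{Concluding Remarks}

Together with \cite{YAC}, Theorem~\ref{thm:min} determines the exponents
of both the largest and the smallest density of a rectangle in a type
graph. Our results have three limitations. First, the proof of
Theorem~\ref{thm:dom} gives a far slower convergence than the
$O(\frac{\log n}{n})$ known for the maximal density. Second, the
exponent of the minimal density is not determined on the set
$\underline{\cR}^*(T)\setminus\underline{\cR}^{\circ}(T)$, which lies on
the boundary of the region. Third, the argument is specific to two sets
that may be chosen separately. It uses two opposite orders of the
coordinates, and it does not return $\cA^*=\cB^*$ when $\cA=\cB$. The
one-set version of Theorem~\ref{thm:dom} is in fact false, as codes of
positive rate and minimum distance $3$ show. We make no claim about
three or more sets.

\appendices

\section{Proof of Theorem \ref{thm:dom}}\label{app:dom}

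We fix $\delta\in(0,\frac12)$ and a block length $m$, both to be chosen
at the end. Unless stated otherwise, the constants in $O(\cdot)$ depend
only on $\delta$, $m$, and the alphabets.

We first attach a short summary, called a sketch, to each set of blocks
and each opposing block. We then prune $\cA$ and $\cB$ until the sketch
at each block position is constant. Finally, we build a type rectangle
from each sketch.

\subsection{A Coupling Lemma}

\begin{lem}\label{lem:glue}
Let $\pi_1\in\cP(\cX^m)$ and $\pi_2\in\cP(\cY^m)$. Let
$\mathbf{U}\sim\pi_1$, $\mathbf{V}\sim\pi_2$, and
$J\sim\mathrm{Unif}\{1,\dots,m\}$ be independent. Let $P$ be the profile
of
\[
W:=(J,U^{J-1},V_{J+1}^m),\qquad X:=U_J,\qquad Y:=V_J.
\]
Then $mH(X|W)=H(\pi_1)$ and $mH(Y|W)=H(\pi_2)$. Moreover, for every
coupling $V$ of $P$ there is $\gamma\in\cC(\pi_1,\pi_2)$ with
\[
\EE_\gamma N(\bu,\bv)=mV_{XY},\qquad I(\gamma)=mI_V(X;Y|W).
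\]
\end{lem}

\begin{IEEEproof}
For $w_i=(i,u^{i-1},v_{i+1}^m)$ we have
$p_{w_i}=\pi_1(\cdot|u^{i-1})$ and $q_{w_i}=\pi_2(\cdot|v_{i+1}^m)$. So
the first claim is the chain rule. Fix arbitrary versions of these
conditional distributions on null events, and let $V(\cdot,\cdot|w)$ be
their product when $P_W(w)=0$. Put
\[
\gamma(\bu,\bv):=\prod_{i=1}^mV(u_i,v_i|w_i).
\]
The variable $v_j$ occurs only in the factors $1,\dots,j$. Summing over
$v_1,v_2,\dots$ in this order therefore turns the factors, one after
another, into $\pi_1(u_j|u^{j-1})$. Likewise, summing over
$u_m,u_{m-1},\dots$ turns them into $\pi_2(v_j|v_{j+1}^m)$. Hence
$\gamma\in\cC(\pi_1,\pi_2)$. If we sum only over $v_1,\dots,v_{i-1}$ and
$u_m,\dots,u_{i+1}$, we obtain
\[
\gamma(u^i,v_i^m)=\pi_1(u^{i-1})\,\pi_2(v_{i+1}^m)\,V(u_i,v_i|w_i).
\]
Thus $(w_J,u_J,v_J)$ has law $V$ under $\gamma$. This gives the
expectation of $N$. It also gives
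$H(\gamma)=-\sum_i\EE_\gamma\log V(u_i,v_i|w_i)=mH_V(X,Y|W)$, and the
formula for $I(\gamma)$ follows.
\end{IEEEproof}

\subsection{Sketches}

For a nonempty $\cS\subseteq\cX^m$ and $\bv\in\cY^m$, let
\[
\nu_{\cS,\bv}(\sigma):=\frac{|\{\bu\in\cS:N(\bu,\bv)=\sigma\}|}{|\cS|},
\]
and let $\Sigma$ be the support of $\nu_{\cS,\bv}$. Its affine hull has
some dimension $\ell\le d-1$. We select a subset
$\Omega\subseteq\Sigma$ in three steps, making every choice by a fixed
rule.

First, choose vertices $\sigma_0,\dots,\sigma_\ell\in\Sigma$ of a
simplex of largest $\ell$-dimensional volume. By maximality, all
barycentric coordinates of all points of $\Sigma$ lie in $[-1,1]$.

Second, divide $[-1,1]^{\ell+1}$ into at most $\lceil4d/\delta\rceil^d$
cubes of side at most $\delta/(2d)$. From each cube that contains the
barycentric coordinates of a point of $\Sigma$, add such a point with
the largest value of $\nu_{\cS,\bv}$.

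Third, let $L$ be the group generated by $\Sigma-\sigma_0$, and let
$L_0$ be the subgroup generated by the $\sigma_j-\sigma_0$. Project onto
$\ell$ coordinates that are injective on the linear span of $L$. This
bounds $[L:L_0]$ by the absolute value of an $\ell\times\ell$
determinant with entries in $[-m,m]$, so $[L:L_0]\le(dm)^d$. Add points
of $\Sigma$ one at a time, each at least halving the index, until
$\Omega-\sigma_0$ generates $L$. At most $d\log(dm)$ points are needed.

The \emph{sketch} $F(\cS,\bv)$ consists of the integer
$s:=\lfloor\log|\cS|\rfloor$, the list $(\sigma_0,\dots,\sigma_\ell)$,
the set $\Omega$, and the \emph{costs}
\[
c(\sigma):=\lceil-\log\nu_{\cS,\bv}(\sigma)\rceil\le m\log d+1,
\qquad\sigma\in\Omega.
\]
The sketch determines $L$ and $L_0$. Every pair $(\cS,\bv)$ with a given
sketch has the following properties.
\begin{itemize}
\item[(S1)] For each $\sigma\in\Omega$, at least $2^{s-c(\sigma)}$
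elements $\bu\in\cS$ have $N(\bu,\bv)=\sigma$.
\item[(S2)] $N(\bu,\bv)\in\sigma_0+L$ for all $\bu\in\cS$.
\item[(S3)] Each $\sigma$ in the support of $\nu_{\cS,\bv}$ can be
written as $\sigma=\psi+\sum_jt_j\sigma_j$, where $\psi\in\Omega$,
$\sum_jt_j=0$, $|t_j|\le\delta/(2d)$, and
$c(\psi)\le1-\log\nu_{\cS,\bv}(\sigma)$.
\end{itemize}
In (S3), $\psi$ is the point selected from the cube of $\sigma$.

Let $\MM$ be the number of distinct sketches. A sketch is described by
$O(\log m)$ integers of size $O(m)$, with constants that depend only on
$\delta$ and the alphabets. So, for fixed $\delta$,
\begin{equation}
\frac{\log\MM}{m}\to0\qquad\text{as }m\to\infty.\label{eq:few}
\end{equation}
For a sketch $F$, put
\[
\beta(F):=\max_{\cS}|\{\bv\in\cY^m:F(\cS,\bv)=F\}|.
\]

\subsection{Pruning}

Let $n=Km$, and write sequences as $K$ consecutive blocks, as in
$\by=(\by_1,\dots,\by_K)$.

\begin{lem}\label{lem:prune}
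For all nonempty $\cA\subseteq\cX^n$ and $\cB\subseteq\cY^n$ there are
sketches $F_1,\dots,F_K$, with data $s_b,\Omega_b,c_b$, such that
\begin{align}
\textstyle\prod_b2^{s_b}&\ge(2\MM)^{-K}|\cA|,\label{eq:pA}\\
\textstyle\prod_b\beta(F_b)&\ge\MM^{-2K}|\cB|,\label{eq:pB}
\end{align}
and, for all $\tau_1\in\Omega_1,\dots,\tau_K\in\Omega_K$,
\begin{equation}
\rho_{\cA,\cB}\Big(\sum_b\tau_b\Big)\ge
(2\MM^2)^{-K}\,2^{-\sum_bc_b(\tau_b)}.\label{eq:prho}
\end{equation}
\end{lem}

\begin{IEEEproof}
Fix $\by\in\cY^n$. We define nonempty sets $\cA_b\subseteq(\cX^m)^b$ for
$b=K,\dots,0$, starting from $\cA_K:=\cA$. Given $\cA_b$, each prefix
$\bx'\in(\cX^m)^{b-1}$ has a fiber
$\cS(\bx'):=\{\bu:(\bx',\bu)\in\cA_b\}$. Choose a random prefix with
probabilities $|\cS(\bx')|/|\cA_b|$. Let $F_b(\by)$ be the most probable
value of $F(\cS(\bx'),\by_b)$, with ties broken by a fixed rule. Let
$\cA_{b-1}$ be the set of prefixes with nonempty fiber that give this
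value. Note that $\cA_b$ depends on $\by$ only through
$\by_{b+1},\dots,\by_K$.

The value $F_b(\by)$ has probability at least $1/\MM$, and the
corresponding fibers have fewer than $2^{s_b+1}$ elements. Hence
$|\cA_b|\le2\MM\,2^{s_b}|\cA_{b-1}|$. Since $\cA_0$ consists of the
empty word, \eqref{eq:pA} holds for the sketches of every $\by$.

By (S1), each element of $\cA_{b-1}$ has at least $2^{s_b-c_b(\tau_b)}$
extensions in $\cA_b$ whose last block has count matrix $\tau_b$ with
$\by_b$. By \eqref{eq:pA}, the fraction of $\bx\in\cA$ with
$N(\bx,\by)=\sum_b\tau_b$ is therefore at least
\begin{equation}
(2\MM)^{-K}2^{-\sum_bc_b(\tau_b)}.\label{eq:frac}
\end{equation}

Next fix $\by_{b+1},\dots,\by_K$ and a sketch $F$. For the random prefix
above,
\[
\sum_{\bv\in\cY^m}\Pr\{F(\cS(\bx'),\bv)=F\}\le\beta(F).
\]
Each choice of $\by_b$ with $F_b(\by)=F$ contributes at least $1/\MM$ to
this sum. So there are at most $\MM\beta(F)$ such choices. It follows
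that at most $\prod_b\MM\beta(F_b)$ sequences $\by$ share any given list
$(F_1,\dots,F_K)$.

Now take the list that is most frequent among $\by\in\cB$. It is shared
by at least $\MM^{-K}|\cB|$ elements of $\cB$, which gives
\eqref{eq:pB}. Summing \eqref{eq:frac} over these elements gives
\eqref{eq:prho}.
\end{IEEEproof}

\subsection{A Type Rectangle for Each Sketch}

Put
\[
\xi:=\delta(m\log d+1)+d\log(m+1)+2.
\]

\begin{lem}\label{lem:real}
There is a constant $C=O(1)$ such that, for every sketch $F$ and every
$k\ge1$, there is a type rectangle $\cA_F\times\cB_F$ of length $km$
with at most $md^m+d$ labels and the following properties.
\begin{enumerate}
\item $\log|\cA_F|\ge k(s-\xi)-C$ and
$\log|\cB_F|\ge k(\log\beta(F)-\xi)-C$.
\item Every $N$ with $\rho_{\cA_F,\cB_F}(N)>0$ is a sum
$\tau_1+\dots+\tau_k$ of elements of $\Omega$ with
\[
\sum_ic(\tau_i)\le-\log\rho_{\cA_F,\cB_F}(N)+k\xi+C.
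\]
\end{enumerate}
\end{lem}

\begin{IEEEproof}
A single pair of sequences is a type rectangle with at most $d$ labels:
label each coordinate by its pair of letters. For bounded $k$, a single
pair with count matrix $k\sigma_0$ works if $C$ is large. So we may
assume that $k$ exceeds any given constant.

\emph{Construction.} Let $\cS$ attain $\beta(F)$, and let
$\cU:=\{\bv:F(\cS,\bv)=F\}$, so that $|\cU|=\beta(F)$. Let $P$ be the
profile of Lemma~\ref{lem:glue} for the uniform distributions on $\cS$
and $\cU$. Let $k_1$ be the largest multiple of $|\cS||\cU|$ not
exceeding $(1-\delta)k$, and put $k_2:=k-k_1$. Then
$\delta k\le k_2\le\delta k+O(1)$.

Concatenate $k_1$ pairs of blocks, using each
$(\bu,\bv)\in\cS\times\cU$ equally often, to form
$(\bx^\circ,\by^\circ)$. Give the $i$th coordinate of a block
$(\bu,\bv)$ the label $(i,u^{i-1},v_{i+1}^m)$. For these labels, let
$\cA'\times\cB'$ be the type rectangle containing
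$(\bx^\circ,\by^\circ)$. Its profile is exactly $P$.

Write $k_2=a_0+\dots+a_\ell$ with integers $a_j\ge\delta k/d-1$. Form
$\cA_F\times\cB_F$ by appending to $\cA'\times\cB'$ one fixed pair of
length $k_2m$ with count matrix $\sum_ja_j\sigma_j$. By
\eqref{eq:size} and Lemma~\ref{lem:glue},
\begin{align*}
\log|\cA_F|&\ge k_1\log|\cS|-O(\log k),\\
\log|\cB_F|&\ge k_1\log|\cU|-O(\log k).
\end{align*}
Since $\log|\cS|,\log|\cU|\le m\log d$, this proves 1).

To prove 2), fix $N$ with $\rho_{\cA_F,\cB_F}(N)>0$. We show that $N$
lies in the right coset of $L$, represent it with real weights on
$\Omega$, and then round the weights.

\emph{Congruence.} We claim that
\begin{equation}
N\in k\sigma_0+L.\label{eq:cong}
\end{equation}
First, every move of $P$ lies in $L$. Indeed, consider a move
\eqref{eq:move} at the label $(i,u^{i-1},v_{i+1}^m)$. There are
$\bu,\bu'\in\cS$ with this prefix and with $i$th letters $a,a'$. There
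are also $\bv,\bv'\in\cU$ with this suffix and with $i$th letters
$b,b'$. Then
\begin{align*}
&N(\bu,\bv)-N(\bu',\bv)-N(\bu,\bv')+N(\bu',\bv')\\
&\qquad=\sum_{j=1}^m(e_{u_j}-e_{u'_j})\otimes(e_{v_j}-e_{v'_j}).
\end{align*}
The terms with $j<i$ and with $j>i$ vanish, so the right side is the
given move. The left side lies in $L$ by (S2).

By (S2) again, $N(\bx^\circ,\by^\circ)\in k_1\sigma_0+L$. Any pair in
$\cA'\times\cB'$ can be brought to the form $(\bx,\by^\circ)$ by
permuting coordinates within cells, which preserves its count matrix.
The sequence $\bx$ arises from $\bx^\circ$ by transpositions within
cells, and each of these changes the count matrix by a move. Finally,
$\sum_ja_j\sigma_j\in k_2\sigma_0+L$. This proves \eqref{eq:cong}.

\emph{Real weights.} By \eqref{eq:count} there is a coupling $V$ of $P$
with $N=k_1mV_{XY}+\sum_ja_j\sigma_j$ and
\begin{equation}
k_1mI_V(X;Y|W)\le-\log\rho_{\cA_F,\cB_F}(N)+O(\log k).\label{eq:V}
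\end{equation}
Let $(\bu,\bv)$ be random with the law $\gamma$ given by
Lemma~\ref{lem:glue}, and put $Z:=N(\bu,\bv)$. Then
$N=k_1\EE Z+\sum_ja_j\sigma_j$. Given $\bv$ and $Z$, the sequence $\bu$
has at most $|\cS|\nu_{\cS,\bv}(Z)$ possible values. Also, $Z$ has at
most $(m+1)^d$ values. Hence
\[
H_\gamma(\bu|\bv)\le d\log(m+1)+\log|\cS|+\EE\log\nu_{\cS,\bv}(Z).
\]
As $\bu$ is uniform on $\cS$, this says that
\begin{equation}
-\EE\log\nu_{\cS,\bv}(Z)\le mI_V(X;Y|W)+d\log(m+1).\label{eq:nu}
\end{equation}
Apply (S3) to $(\cS,\bv)$ and $Z$. It gives
$Z=\psi+\sum_jt_j\sigma_j$ with random $\psi\in\Omega$ and random $t_j$.
Put $a_j':=a_j+k_1\EE t_j$. Then $\sum_ja_j'=k_2$ and
$a'_j\ge\delta k/(2d)-1>0$. For $\sigma\in\Omega$ define
\[
\theta_\sigma:=k_1\Pr\{\psi=\sigma\}
+\sum_{j:\,\sigma_j=\sigma}a_j'\ \ge0.
\]
These weights satisfy
\begin{equation}
\sum_\sigma\theta_\sigma=k,\quad\sum_\sigma\theta_\sigma\sigma=N,\quad
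\theta_{\sigma_j}\ge\frac{\delta k}{2d}-1.\label{eq:theta}
\end{equation}
By (S3), \eqref{eq:nu}, and \eqref{eq:V},
\begin{align}
\sum_\sigma\theta_\sigma c(\sigma)
&\le k_1\EE c(\psi)+k_2(m\log d+1)\nonumber\\
&\le-\log\rho_{\cA_F,\cB_F}(N)+k(\xi-1)+O(\log k).\label{eq:cost}
\end{align}

\emph{Rounding.} By \eqref{eq:cong} and \eqref{eq:theta}, the matrix
\[
\Delta:=\sum_{\sigma\ne\sigma_0}
(\theta_\sigma-\lfloor\theta_\sigma\rfloor)(\sigma-\sigma_0)
\]
belongs to $L$. It is bounded, so only finitely many such matrices can
occur. Hence $\Delta=\sum_{\sigma\ne\sigma_0}z_\sigma(\sigma-\sigma_0)$
with integers $z_\sigma=O(1)$. Since
$[L:L_0](\sigma-\sigma_0)\in L_0$, we can make $z_\sigma\ge0$ for every
$\sigma\notin\{\sigma_0,\dots,\sigma_\ell\}$ by adjusting
$z_{\sigma_1},\dots,z_{\sigma_\ell}$, while keeping all $z_\sigma=O(1)$.

Put $k_\sigma:=\lfloor\theta_\sigma\rfloor+z_\sigma$ for
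$\sigma\ne\sigma_0$, and choose $k_{\sigma_0}$ so that
$\sum_\sigma k_\sigma=k$. Then $\sum_\sigma k_\sigma\sigma=N$ and
$k_\sigma=\theta_\sigma+O(1)$. The integers $k_\sigma$ are nonnegative.
For the vertices $\sigma_j$ this follows from \eqref{eq:theta}, as $k$
is large, and for the other points it holds by construction. Take
$k_\sigma$ copies of each $\sigma$. By \eqref{eq:cost}, their total cost
satisfies the bound in 2).
\end{IEEEproof}

\subsection{Completion of the Proof}

Suppose first that $n=Km$, and take the sketches from
Lemma~\ref{lem:prune}. Apply Lemma~\ref{lem:real} to each distinct
sketch $F$ in the list, with $k$ equal to its multiplicity. Let
$\cA^*\times\cB^*$ be the concatenation of the resulting rectangles,
with disjoint label sets. It is a type rectangle with at most
$\MM(md^m+d)$ labels. Put $\zeta:=\xi+1+2\log\MM$. By \eqref{eq:pA} and
\eqref{eq:pB},
\begin{align*}
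\log|\cA^*|&\ge\log|\cA|-K\zeta-O(1),\\
\log|\cB^*|&\ge\log|\cB|-K\zeta-O(1).
\end{align*}

Let $\rho_{\cA^*,\cB^*}(N)>0$. The type distribution of a concatenation
is a convolution, so there is a decomposition $N=\sum_FN_F$ with
\[
\prod_F\rho_{\cA_F,\cB_F}(N_F)\ge(n+1)^{-d\MM}\rho_{\cA^*,\cB^*}(N).
\]
Split each $N_F$ as in Lemma~\ref{lem:real}, and assign the summands to
the positions $b$ with $F_b=F$. Then \eqref{eq:prho} gives
\[
\log\rho_{\cA,\cB}(N)\ge\log\rho_{\cA^*,\cB^*}(N)-K\zeta-O(\log n).
\]

Choose $\delta$ with $\delta(\log d+1)\le\epsilon/4$. By
\eqref{eq:few}, we can then choose $m$ so that $\zeta\le\epsilon m/2$.
All three losses are at most $\epsilon n/2+O(\log n)$.

For general $n$, restrict each of $\cA$ and $\cB$ to the sequences with
its most frequent suffix of length $n\bmod m$. Apply the above to the
remaining coordinates, and append the two suffixes. This adds at most
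$d$ labels and costs a factor of at most $d^m$ in each inequality. The
theorem follows for all large $n$.

\section{Proof of Lemma \ref{lem:arith}}\label{app:arith}

Let $L_P\ne\LL$ be the group generated by the moves of $P$. Write
$a\sim a'$ if the matrix \eqref{eq:move} lies in $L_P$ for all $b,b'$,
and define $b\sim b'$ symmetrically. These are equivalence relations.
Since $L_P\ne\LL$, each has at least two classes.

Suppose that $\supp(p_w)$ meets every class of $\cX$, and let
$b,b'\in\supp(q_w)$. Modulo $L_P$, we may replace $a$ and $a'$ in
\eqref{eq:move} by equivalent letters in $\supp(p_w)$, and the result is
a move. Hence $b\sim b'$, so $\supp(q_w)$ lies in one class. The same
holds with the alphabets exchanged. Thus each label is of one of two
kinds:
\begin{enumerate}
\item $\supp(p_w)$ or $\supp(q_w)$ lies in a single class;
\item otherwise, each of the two supports misses a class.
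\end{enumerate}
If the second kind does not occur, take $P'=P$, and let $\cX_0$ and
$\cY_0$ be any classes.

Otherwise, let $\bar p$ and $\bar q$ be the laws of $X$ and $Y$ given
that $W$ is of the second kind. Let $\cX_0$ be a class of least
$\bar p$-probability $\alpha\le\frac12$, and let $\cY_0$ be a class of
least $\bar q$-probability. A label of the second kind misses a class of
$\bar p$-probability at least $\alpha$, so
$D(p_w\|\bar p)\ge-\log(1-\alpha)$. The average of $H(p_w)$ over these
labels is therefore at most $H(\bar p)+\log(1-\alpha)$.

Put $p':=\bar p(\cdot|\cX\setminus\cX_0)$ and $p'':=2\bar p-p'$. The
latter is a distribution because $\alpha\le\frac12$. Define $q'$ and
$q''$ similarly. Form $P'$ by replacing all labels of the second kind
with two labels of equal weight, carrying $(p',q'')$ and $(p'',q')$. The
marginals do not change. If $\alpha=0$, then $p'=p''=\bar p$. If
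$\alpha>0$, let $g(t)$ be the binary relative entropy of $t$ with
respect to $\alpha$. Then
\[
\tfrac12H(p')+\tfrac12H(p'')=H(\bar p)-\tfrac12g(0)-\tfrac12g(2\alpha).
\]
We have $g(\alpha)=g'(\alpha)=0$, and $g''(t)$ is proportional to
$1/(t(1-t))$. Since $\alpha\le\frac12$, it follows that
$g''(\alpha+t)\le g''(\alpha-t)$ for $0\le t<\alpha$. Hence
$g(2\alpha)\le g(0)=-\log(1-\alpha)$. So $H(X|W)$ does not decrease, and
by symmetry neither does $H(Y|W)$.

In both cases, given any label of $P'$, one of the events $X\in\cX_0$
and $Y\in\cY_0$ has probability $0$ or $1$. The probability of their
intersection is then the same under every coupling.

\section{Proof of Theorem \ref{thm:min}}\label{app:min}

Let $P^0$ be the profile with one label and marginals $T_X,T_Y$. For a
profile $P$, write $P_t:=(1-t)P+tP^0$.

\subsection{Achievability}

Let $P$ be $(R_1,R_2)$-feasible and let $0<t<1$. Since $R_1<H_T(X)$ and
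$R_2<H_T(Y)$, the conditional entropies of $P_t$ strictly exceed $R_1$
and $R_2$. Take sequences $(\bw,\bx,\by)$ whose empirical profiles
converge to $P_t$. Change $o(n)$ letters so that $\bx$ and $\by$ have
types $T_X^{(n)}$ and $T_Y^{(n)}$. By \eqref{eq:size}, the type
rectangle containing $(\bx,\by)$ has sides larger than $M_{1,n}$ and
$M_{2,n}$ for large $n$. Monotonicity of $\underline{\Gamma}_n$,
\eqref{eq:count}, and lower semicontinuity give
\[
\liminf_{n\to\infty}-\frac1n\log\underline{\Gamma}_n(M_{1,n},M_{2,n})
\ge\II_{P_t}(T).
\]
Letting $t\to0$ and using lower semicontinuity again, we obtain the
lower bound $\underline{E}^*(R_1,R_2)$.

If $T\notin\cK_P$, then $T\notin\cK_{P_t}$ for small $t$. By
compactness, the type rectangles above then contain no pair of type
$T^{(n)}$ for large $n$. This proves Statement 1).

\subsection{Converse}

Let $(R_1,R_2)\notin\underline{\cR}^*(T)$. There is $\eta>0$ such that
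every $(R_1-2\eta,R_2-2\eta)$-feasible profile has $T\in\cK_P$. In
particular, $\underline{E}^*(R_1,R_2)\le\log d$. Fix $\alpha\in(0,1)$
with $\alpha\log d\le\eta$, and put $t_0:=\alpha\min_{x,y}T(x,y)>0$.

\emph{Step 1: Interior points.} Let $P$ be
$(R_1-\eta,R_2-\eta)$-feasible. We claim that
\begin{equation}
\{T'\in\cC(T_X,T_Y):\|T'-T\|_\infty\le t_0\}\subseteq\cK_P.
\label{eq:ball}
\end{equation}
Given such a $T'$, the matrix $T'':=T-\frac{1-\alpha}{\alpha}(T'-T)$
belongs to $\cC(T_X,T_Y)$. Let $P''$ be the profile with
$W=(X,Y)\sim T''$, so that $\cK_{P''}=\{T''\}$. The mixture
$(1-\alpha)P+\alpha P''$ is $(R_1-2\eta,R_2-2\eta)$-feasible. Hence
$T\in(1-\alpha)\cK_P+\alpha T''$, which means that $T'\in\cK_P$.

It follows that the moves of $P$ generate $\LL$. Otherwise
Lemma~\ref{lem:arith} would give an $(R_1-\eta,R_2-\eta)$-feasible
profile $P'$ with $T'(\cX_0\times\cY_0)$ constant on $\cK_{P'}$. This
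contradicts \eqref{eq:ball} for $P'$.

\emph{Step 2: Reduction to type rectangles.} Fix $0<\epsilon\le\eta$.
Apply Theorem~\ref{thm:dom} to rectangles attaining
$\underline{\Gamma}_n(M_{1,n},M_{2,n})$. Let $P^{(n)}$ be the profiles
of the resulting type rectangles $\cA_n^*\times\cB_n^*$. They have
marginals $T_X^{(n)}$ and $T_Y^{(n)}$, and they can be placed on a fixed
label set. Pass to a subsequence that attains the limit superior of
$-\frac1n\log\underline{\Gamma}_n$ and along which $P^{(n)}\to P$. By
\eqref{eq:size}, $P$ is $(R_1-\epsilon,R_2-\epsilon)$-feasible, so Step
1 applies to it.

\emph{Step 3: Reaching the exact type.} Let $V^0$ be the coupling of $P$
under which $X$ and $Y$ are independent given $W$. By \eqref{eq:ball},
$T$ is a convex combination, with positive weights, of $V^0_{XY}$ and a
point of $\cK_P$. So some coupling of $P$ has $XY$-marginal $T$ and is
positive on $\supp(V^0)$. Mix a small amount of it into a minimizer in
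\eqref{eq:IP}. We obtain a coupling $V$ that is positive on
$\supp(V^0)$, with $V_{XY}=T$ and $I_V(X;Y|W)\le\II_P(T)+\epsilon$.

Let $\alpha_n\to0$ so slowly that the $(W,X)$- and $(W,Y)$-marginals of
$(1-\alpha_n)V$ are entrywise at most those of $P^{(n)}$. Round
$n(1-\alpha_n)V$ down. Then, within each label, add nonnegative integers
to reach the marginals of $nP^{(n)}$. This gives $n$-types $V^{(n)}\to V$
that are couplings of $P^{(n)}$.

The matrix $nT^{(n)}-nV^{(n)}_{XY}$ belongs to $\LL$ and has entries
$o(n)$. Expand it in a fixed basis of $\LL$, and write each basis
element as a sum of moves of $P$. This expresses the matrix as a sum of
$o(n)$ moves. Add each move to $nV^{(n)}$ at a label to which it
belongs. The entries that change lie in $\supp(V^0)$ and are of order
$n$, so they stay nonnegative. The resulting $n$-types are couplings of
$P^{(n)}$, converge to $V$, and have $XY$-marginal exactly $T^{(n)}$. By
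\eqref{eq:count} and \eqref{eq:dom},
\begin{equation}
\limsup_{n\to\infty}-\frac1n\log\underline{\Gamma}_n(M_{1,n},M_{2,n})
\le\II_P(T)+2\epsilon.\label{eq:upper}
\end{equation}

\emph{Step 4: Restoring the rates.} Put
\[
t:=\frac{\epsilon}{\min\{H_T(X)-R_1,\ H_T(Y)-R_2\}},
\]
and take $\epsilon$ small enough that $t\le\frac12$. Then $P_t$ is
$(R_1,R_2)$-feasible. Restrict an optimal coupling of $P_t$ to the
labels of $P$. This gives $T_1\in\cK_P$ with $\|T_1-T\|_\infty\le2t$ and
\[
(1-t)\II_P(T_1)\le\II_{P_t}(T)\le\underline{E}^*(R_1,R_2).
\]
By \eqref{eq:ball}, $T$ is a convex combination of $T_1$ and another
point of $\cK_P$, the latter with weight at most $2t/t_0$. Convexity of
$\II_P$ yields
\[
\II_P(T)\le\frac{\underline{E}^*(R_1,R_2)}{1-t}+\frac{2t}{t_0}\log d.
\]
Insert this into \eqref{eq:upper} and let $\epsilon\to0$. Since $t_0$
does not depend on $\epsilon$, Statement 2) follows.

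\subsection{The Region and the Cardinality Bound}

The points of $\underline{\cR}^{\circ}(T)$ with $R_1<H_T(X)$ and
$R_2<H_T(Y)$ are dense in $\underline{\cR}^*(T)$. They belong to the
closed set $\underline{\cR}(T)$ by Statement 1). Conversely, a pair
outside $\underline{\cR}^*(T)$ stays outside when its positive
coordinates are decreased slightly. Statement 2) and the monotonicity of
$\underline{\Gamma}_n$ then exclude it from $\underline{\cR}(T)$.

Since $\II_P$ is convex and lower semicontinuous,
\[
\II_P(T)=\sup_{\lambda\in\mathbb{R}^{\cX\times\cY}}
\Big\{\langle\lambda,T\rangle-\sum_wP_W(w)\Lambda_\lambda(w)\Big\},
\]
where
$\Lambda_\lambda(w):=\max_{\pi\in\cC(p_w,q_w)}
\{\langle\lambda,\pi\rangle-I(\pi)\}$. Fix $\lambda$ and the pairs
$(p_w,q_w)$. Minimize the sum over $P_W$ while preserving the total
mass, the two marginals, and the two conditional entropies. This is a
linear program with at most $|\cX|+|\cY|+1$ independent equality
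constraints, so it has an optimal solution with at most that many
nonzero weights. For the condition $T\notin\cK_P$, apply the same
argument to a separating $\lambda$, omitting $I(\pi)$ from
$\Lambda_\lambda$.

\section{Proof of Theorem \ref{thm:env}}\label{app:env}

We need two continuity properties of \eqref{eq:Imu}. Let $\mu_n\to\mu$
weakly.
\begin{itemize}
\item[(C1)] If $T_n\to T$, then
$\liminf\II_{\mu_n}(T_n)\ge\II_\mu(T)$.
\item[(C2)] If $\II_\mu(T)<\infty$, then there are $T_n\to T$ with
$\limsup\II_{\mu_n}(T_n)\le\II_\mu(T)$.
\end{itemize}
The laws of $\Pi$ form a weakly compact set, and the objective and the
constraints in \eqref{eq:Imu} are weakly continuous. This gives (C1) and
shows that the minimum is attained.

For (C2), let $\Pi$ attain $\II_\mu(T)$. By Skorokhod's representation,
we may take $(p_n,q_n)\sim\mu_n$ on the same probability space as $\Pi$,
with $(p_n,q_n)\to(\Pi_X,\Pi_Y)$ almost surely. Let $\alpha_n\in[0,1]$
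be the least number with $(1-\alpha_n)\Pi_X\le p_n$ and
$(1-\alpha_n)\Pi_Y\le q_n$. Then $\alpha_n\to0$ almost surely. Complete
$(1-\alpha_n)\Pi$ to a coupling $\Pi_n\in\cC(p_n,q_n)$ by coupling the
two remainders independently. Then $\Pi_n\to\Pi$ almost surely, and
$T_n:=\EE\,\Pi_n$ satisfies (C2) by bounded convergence.

\emph{2) implies 1).} Finitely supported measures are weakly dense, and
every profile is a limit of profiles of type rectangles. A diagonal
choice therefore gives type rectangles with $o(n/\log n)$ labels whose
laws $\mu_n$ of $(p_W,q_W)$ converge to $\mu$. Their rates are as
required by \eqref{eq:size}. The bound on their type distributions
follows from \eqref{eq:count} and (C1).

\emph{1) implies 2).} Apply Theorem~\ref{thm:dom} to
$\cA_n\times\cB_n$ with $\epsilon_n\to0$ so slowly that the number of
labels satisfies $r_n=o(n/\log n)$. Let $\mu_n$ be the law of
$(p_W,q_W)$ for the resulting type rectangle, and pass to a subsequence
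with $\mu_n\to\mu$. The two entropy bounds follow from \eqref{eq:size}.

Let $\II_\mu(T)<\infty$. By (C2), the profiles have couplings $V_n$
whose $XY$-marginals converge to $T$ and which satisfy
$I_{V_n}(X;Y|W)\le\II_\mu(T)+o(1)$. For each label $w$, the matrix
$nV_n(w,\cdot,\cdot)$ has integer row and column sums. By the
integrality of network flows, it can be rounded to a nonnegative integer
matrix with the same sums, changing each entry by less than $1$. This
changes $V_n$ by at most $r_nd/n$ in $\ell_1$ norm. By
\cite[Lemma 2.7]{CK}, it changes the conditional mutual information by
at most $(r_nd/n)\log n=o(1)$.

Let $T^{(n)}$ be the $XY$-marginal after rounding, so that
$T^{(n)}\to T$. Along the subsequence, \eqref{eq:count} and
\eqref{eq:dom} give
\[
-\frac1n\log\rho_{\cA_n,\cB_n}(T^{(n)})\le\II_\mu(T)+o(1).
\]
For the remaining $n$, choose any $n$-types converging to $T$. Condition
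1) now yields $\varphi(T)\le\II_\mu(T)$, as required.

\end{document}
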